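# Group gradings on triangularizable algebras: a short proof from the first row

Claude

*Autonomous unpublished manuscript*

**Abstract.** Schützer and Yasumura classified the group gradings on the algebra of upper triangular endomorphisms of a vector space with a well-ordered basis, and on its ideal of finite-rank maps. We give a short, self-contained proof of their theorem for every field, every group and every well-ordered basis. One comparison of degrees shows that the first row is a graded subspace. A second produces a basis in which the grading is elementary. A supplement treats the algebra spanned by the matrix units.

## 1. Introduction

### Definitions

Let $F$ be a field, $G$ a group with identity $1$, and $I$ a well-ordered set with least element $0$. Let $V$ be an $F$-vector space with basis $(v_i)_{i\in I}$. Write $V_{<i}$ and $V_{\le i}$ for the spans of the $v_j$ with $j<i$ and with $j\le i$. For $a\in\operatorname{End}V$, let $a(i,j)$ be the coefficient of $v_i$ in $av_j$. The matrix units are denoted by $e_{ij}$. Throughout, $A$ is one of the three algebras

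$$
\begin{aligned}
\mathrm{UT}&=\{a\in\operatorname{End}V : a(i,j)=0\text{ for }i>j\},\\
\mathrm{UT}^{\mathrm{fin}}&=\{a\in \mathrm{UT}:\dim aV<\infty\},\\
\mathrm{UT}_{\to}&=\operatorname{span}\{e_{ij}: i\le j\}.
\end{aligned}
$$

These are triangularizable algebras in the sense of Mesyan [Me]. Note that a map has finite rank exactly when it has finitely many nonzero rows.

A *$G$-grading* is a vector space decomposition $A=\bigoplus_{g\in G}A_g$ with $A_gA_h\subseteq A_{gh}$. Its *support* is $\{g:A_g\ne0\}$. We write $a_g$ for the component of $a$ in $A_g$. Two gradings are *isomorphic* if an algebra automorphism maps each component of the first onto the component of the same degree of the second.

For a map $\gamma\colon I\to G$, put

$$A^\gamma_g=\{a\in A : a(i,j)=0\text{ unless }\gamma(i)^{-1}\gamma(j)=g\}.$$

Call $\gamma$ *admissible* for $A$ if $\gamma(I)$ is finite or $A=\mathrm{UT}_\to$. In that case, sorting the entries of a matrix by the value of $\gamma(i)^{-1}\gamma(j)$ gives a grading $A=\bigoplus_g A_g^\gamma$. This is the *elementary grading* $\Gamma_A(\gamma)$. Its support lies between $\gamma(0)^{-1}\gamma(I)$ and $\gamma(I)^{-1}\gamma(I)$, so it is finite exactly when $\gamma(I)$ is. For $A=\mathrm{UT}_\to$ we write simply $\Gamma(\gamma)$.

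When $\gamma(I)$ is finite, $\Gamma_A(\gamma)$ is the grading *induced* by $\Gamma(\gamma)$ in the sense of [SY]: its components are the closures in $A$ of those of $\Gamma(\gamma)$, under pointwise convergence on the discrete space $V$. Indeed, $A^\gamma_g$ is closed because it is defined by the vanishing of entries. Each of its elements is the limit of its truncations to finitely many columns, and these lie in $(\mathrm{UT}_\to)^\gamma_g$. Topology plays no further role.

### The theorem

**Theorem A** (Schützer–Yasumura [SY, Theorem 41]).

**(a)** *Every $G$-grading on $A=\mathrm{UT}$ or $A=\mathrm{UT}^{\mathrm{fin}}$ is isomorphic to $\Gamma_A(\gamma)$ for some $\gamma\colon I\to G$ with finite image. Thus it has finite support and, up to isomorphism, it is elementary and induced by a finite elementary grading on $\mathrm{UT}_\to$.*

**(b)** *For maps $\eta,\eta'\colon I\to G$ with finite image, the following are equivalent:*

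1. $\Gamma_{\mathrm{UT}}(\eta)\cong\Gamma_{\mathrm{UT}}(\eta')$;
2. $\Gamma_{\mathrm{UT}^{\mathrm{fin}}}(\eta)\cong\Gamma_{\mathrm{UT}^{\mathrm{fin}}}(\eta')$;
3. $\Gamma(\eta)=\Gamma(\eta')$;
4. *$\eta=g\eta'$ for some $g\in G$.*

### Previous proofs

For finite $I$, part (a) is due to Valenti and Zaicev [VZ], and the elementary gradings were classified by Di Vincenzo, Koshlukov and Valenti [DKV].

The proof of the general case in [SY] constructs a complete family of orthogonal homogeneous idempotents. It finds the first idempotent by identifying a corner of $A$ with a group algebra and applying Maschke's theorem. It finds the others by Zorn's lemma, limits of nets of idempotents and transfinite induction, with separate arguments for $\mathrm{UT}$ and $\mathrm{UT}^{\mathrm{fin}}$. A theory of closed and continuous gradings then recovers the grading from the matrix units.

Two recent papers refine the idempotent method. Hindi and Schützer [HS] apply it to incidence algebras of finite posets over indecomposable commutative rings. Koshlukov, Schützer and Yasumura [KSY] streamline several of its steps and apply it to the products $xy+\lambda yx$ with $\lambda\ne0,-1$. On $\mathrm{UT}$ they assume that the grading is closed or that $\mathrm{UT}^{\mathrm{fin}}$ is graded, and they refer to [SY] for the associative case. I know of no earlier proof of Theorem A that avoids this method.

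### What is new

The contribution is the proof. The construction of idempotents is replaced by two short computations, Lemmas 1 and 2. Each vector of the new basis is obtained independently of the others, so there is nothing to orthogonalize and no limit stage to pass. The same argument covers $\mathrm{UT}$ and $\mathrm{UT}^{\mathrm{fin}}$. It quotes no outside result, not even the finite-dimensional case.

Some ingredients are borrowed, and are reproved here.

- Identity (2) below, for $s=e_{00}$, is the starting point of [SY, Lemma 23].
- The all-ones row, the triangular change of basis and the rigidity of well-orders are used as in [SY, Lemmas 22, 30 and 39].
- The first row appears as a graded ideal in Yasumura's work on finite block-triangular matrices [Y]. There its gradedness is deduced from that of the Jacobson radical.
- Describing a grading through a graded pair of dual spaces is familiar for primitive algebras [BBK].

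Sections 2 and 3 contain the whole proof of Theorem A. Section 4, which is not needed for it, proves the companion statement for $\mathrm{UT}_\to$.

## 2. The first row

Let

$$R=\{r\in A: rV\subseteq Fv_0\}$$

be the ideal of matrices supported in the first row. We call its elements *rows* and regard them as functionals, writing $rx=\langle r,x\rangle v_0$ for $x\in V$. The *leading index* $\ell(r)$ of a nonzero row is the least $i$ with $\langle r,v_i\rangle\neq0$.

For $x\in V$ and $r\in R$, let $x\otimes r$ be the map $z\mapsto\langle r,z\rangle x$. Thus $v_i\otimes r$ is the matrix $r$ with its first row moved down to row $i$. It is still upper triangular if $i\le\ell(r)$. Hence, in each of the three algebras,

$$
v_i\otimes r\in A\quad\text{and}\quad s\,(v_i\otimes r)=\langle s,v_i\rangle\, r
\qquad(s\in R,\ i\le \ell(r)).\tag{1}
$$

Fix an arbitrary $G$-grading on $A$, and put $R_g=R\cap A_g$.

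**Lemma 1.** *The homogeneous components of a row are rows. That is, $R=\bigoplus_g R_g$.*

*Proof.* Put $\chi(a)=a(0,0)$. Since $av_0=\chi(a)v_0$, the map $\chi\colon A\to F$ is an algebra homomorphism, and $as=\chi(a)s$ for all $a\in A$ and $s\in R$. For $a\in A_g$, comparing components of degree $gh$ gives

$$a\,s_h=\chi(a)\,s_{gh}\qquad(a\in A_g,\ s\in R).\tag{2}$$

Let $r,s\in R$. Take $a=r_g$ and $h=1$ in (2), and apply $\chi$:

$$\chi(r_g)\chi(s_1)=\chi(r_g)\chi(s_g).\tag{3}$$

The right side is symmetric in $r$ and $s$, so $\chi(r_g)\chi(s_1)=\chi(s_g)\chi(r_1)$. Summing over $g$ gives

$$\chi(r)\chi(s_1)=\chi(s)\chi(r_1).$$

Now let $s=e_{0j}$ with $j>0$. The last equation, with $r=e_{00}$, gives $\chi(s_1)=0$. Then (3), with $r=s$, gives $\chi(s_g)^2=0$, so $\chi(s_g)=0$ for every $g$. By (2),

$$s_g\,r_h=\chi(s_g)\,r_{gh}=0\qquad\text{for all } r\in R \text{ and } g,h\in G.$$

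Summing over $g$ gives $e_{0j}r_h=0$, which says that row $j$ of the matrix $r_h$ is zero. This holds for every $j>0$, so $r_h\in R$. ∎

**Lemma 2.** *For every $i\in I$ there are $\gamma(i)\in G$ and $w_i\in v_i+V_{<i}$ such that*

$$R_h\,w_i=0\quad\text{for all }h\ne\gamma(i).\tag{4}$$

*Proof.* Suppose first that $i=\ell(r)$ for some nonzero $r\in R_g$. Scale $r$ so that $\langle r,v_i\rangle=1$. Put $b=v_i\otimes r\in A$, and let $b_1$ be its component of degree $1$. For $s\in R_h$, (1) gives

$$sb=\langle s,v_i\rangle\, r\in A_g.$$

The component of degree $h$ of $sb$ is $sb_1$. Hence $sb_1=0$ if $h\neq g$, and taking $s=r$ gives $rb_1=r$. So (4) holds with

$$\gamma(i)=g,\qquad w_i=b_1v_i.$$

We have $w_i\in V_{\le i}$ because $b_1$ is upper triangular. Since $r$ vanishes on $V_{<i}$, the coefficient of $v_i$ in $w_i$ is $\langle r,w_i\rangle=\langle rb_1,v_i\rangle=1$, as required.

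It remains to show that every $i$ is the leading index of a homogeneous row. In the situation above, any row $s$ with $\ell(s)=i$ has $sw_i=sv_i\ne0$, so $s\notin R_h$ for $h\ne g$. Thus nonzero homogeneous rows of different degrees have different leading indices. Now let $i$ be arbitrary. By Lemma 1, the nonzero components of $e_{0i}$ are rows. Their leading indices are distinct, so the least of them is the leading index of their sum, which is $i$. ∎

The $w_i$ form a basis of $V$. They are independent, as one sees from the greatest index in a linear relation. Also $v_i\in\operatorname{span}\{w_j:j\le i\}$ for all $i$, since a least counterexample would contradict $v_i\in w_i+V_{<i}$. Hence the linear map

$$u\colon v_i\mapsto w_i$$

is invertible, and both $u$ and $u^{-1}$ lie in $\mathrm{UT}$.

## 3. Proof of Theorem A

**Part (a).** Let $A$ be $\mathrm{UT}$ or $\mathrm{UT}^{\mathrm{fin}}$. The map $a\mapsto u^{-1}au$ is an automorphism of $A$ that maps $R$ onto itself. Replacing each $A_g$ by $u^{-1}A_gu$, we may assume by (4) that

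$$R_h\,v_j=0\quad\text{for all }j\in I\text{ and }h\ne\gamma(j).\tag{5}$$

By Lemma 1 and (5), the component $r_h$ of a row $r$ is obtained by keeping the entries in the columns $j$ with $\gamma(j)=h$ and deleting the others. This has two consequences. First, $e_{0i}\in R_{\gamma(i)}$. Second, the row whose entries all equal $1$, which belongs to $A$, has a nonzero component in every degree in $\gamma(I)$. So $\gamma(I)$ is finite.

Let $a\in A_g$, and suppose that $a(i,j)\ne0$. The row $e_{0i}a$ lies in $R_{\gamma(i)g}$ and sends $v_j$ to $a(i,j)v_0\neq 0$. By (5), $\gamma(i)g=\gamma(j)$. Thus $A_g\subseteq A^\gamma_g$ for every $g$. Since

$$\bigoplus_g A_g=A=\bigoplus_g A_g^\gamma,$$

all these inclusions are equalities. ∎

**Part (b)** follows by applying the next proposition to each of the three algebras.

**Proposition 3.** *If $\eta$ and $\eta'$ are admissible for $A$, then*

$$\Gamma_A(\eta)\cong\Gamma_A(\eta')\iff\Gamma_A(\eta)=\Gamma_A(\eta')\iff \eta=g\eta'\text{ for some }g\in G.$$

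*Proof.* The implications from right to left are clear. Let $\varphi$ be an isomorphism from $\Gamma_A(\eta)$ to $\Gamma_A(\eta')$. We show that $\varphi$ preserves rows and their leading indices.

We have $R=\{a\in A: Aa\subseteq Fa\}$. Indeed, rows have this property. If $a\notin R$, then for some $j>0$ the product $e_{0j}a$ is a nonzero element of $R$, and so is not a multiple of $a$. It follows that $\varphi(R)=R$.

For nonzero rows $r$ and $s$,

$$\ell(s)\le\ell(r)\iff r\in sA.$$

The forward implication is (1) with $i=\ell(s)$. The converse holds because every element of $sA$ vanishes on $V_{<\ell(s)}$. Hence $\ell(r)\mapsto\ell(\varphi(r))$ is a well-defined order automorphism of $I$. It is the identity: if $i$ were the least point moved, it would permute $\{j: j\ge i\}$ and so fix the least element $i$ of that set.

Thus $\varphi(e_{0i})$ has leading index $i$, so its $(0,i)$ entry is nonzero. It is also homogeneous of degree $\eta(0)^{-1}\eta(i)$ in $\Gamma_A(\eta')$. Therefore

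$$\eta(0)^{-1}\eta(i)=\eta'(0)^{-1}\eta'(i)\qquad\text{for all }i\in I.$$

This says that $\eta=g\eta'$ with $g=\eta(0)\eta'(0)^{-1}$. ∎

The proof of Theorem A is complete.

## 4. Supplement: the span of the matrix units

**Theorem B.** *For every well-ordered $I$, every $G$-grading on $\mathrm{UT}_\to$ is isomorphic to $\Gamma(\gamma)$ for some $\gamma\colon I\to G$. Moreover, $\Gamma(\gamma)\cong\Gamma(\gamma')$ if and only if $\gamma=g\gamma'$ for some $g\in G$.*

This is the companion statement [SY, Theorem 42], for which the arXiv version of [SY] gives no separate proof. An analogue for nonassociative products and order type $\omega$ is proved in [KSY].

An extra argument is needed because conjugation by an invertible element of $\mathrm{UT}$ need not preserve $\mathrm{UT}_\to$. We must choose the new basis so that its coordinate functionals span $R$. We do this by adapting Mackey's back-and-forth construction of dual bases [Ma], after a reduction to countable pieces in the spirit of Kaplansky [Ka].

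*Proof.* The second assertion is part of Proposition 3. For the first, fix a grading on $A=\mathrm{UT}_\to$, and take $\gamma$ and the basis $(w_i)$ from Section 2.

**Step 1: a grading on $V$.** Define $P_g\in\operatorname{End}V$ by $P_gw_i=w_i$ if $\gamma(i)=g$, and $P_gw_i=0$ otherwise. Then $P_g$ is upper triangular and $P_{\gamma(k)}(k,k)=1$. Evaluating on each $w_i$ and using Lemma 1 and (4), we get

$$r_g=rP_g\qquad(r\in R).$$

Call the vectors in $P_gV$ homogeneous of degree $g$. A homogeneous row and a homogeneous vector of different degrees pair to zero.

For $0\ne x\in V$, let $t(x)$ be the greatest $i$ such that $v_i$ occurs in $x$. If $\ell(r)=t(x)$, then $\langle r,x\rangle\ne0$, since exactly one term of the pairing is nonzero.

**Step 2: countable pieces.** Form an undirected graph on $I$ by joining $i$ and $j$ whenever $P_g(i,j)\ne0$ for some $g$. For fixed $i$, only finitely many of the vectors $P_gv_i$ and of the rows $e_{0i}P_g=(e_{0i})_g$ are nonzero, and each has finitely many nonzero entries. So every vertex has finitely many neighbours, and every connected component $C$ is at most countable.

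Fix $C$ and put

$$V(C)=\operatorname{span}\{v_i:i\in C\},\qquad R(C)=\operatorname{span}\{e_{0i}:i\in C\}.$$

These spaces are spanned by the homogeneous elements $P_gv_i$ and $e_{0i}P_g$, respectively, with $i\in C$. There are at most countably many such elements.

**Step 3: dual bases for one piece.** A *system* is a family $(x_i,y_i)_{i\in S}$, with $S\subseteq C$, in which $x_i\in V(C)$ and $y_i\in R(C)$ are homogeneous of degree $\gamma(i)$ and

$$t(x_i)=\ell(y_i)=i,\qquad\langle y_i,x_j\rangle=\delta_{ij}.$$

We claim that a finite system can be extended, by at most one pair, so that the span of the $x_i$ contains a given homogeneous $x\in V(C)$. The same holds for the span of the $y_i$ and a given homogeneous $y\in R(C)$.

To see this, put

$$q=\mathrm{id}_V-\sum_{i\in S}x_i\otimes y_i.$$

Then $q$ is upper triangular, with $q(k,k)=0$ for $k\in S$ and $q(k,k)=1$ otherwise. It satisfies $q^2=q$, and $qx_i=0$ and $y_iq=0$ for $i\in S$. It commutes with every $P_g$. Also $qV(C)\subseteq V(C)$ and $R(C)q\subseteq R(C)$.

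Now $x-qx$ lies in the span of the $x_i$, and $y-yq$ lies in the span of the $y_i$. So we may assume that $qx\ne0$, or that $yq\ne0$, respectively. Define the new pair by

$$
\begin{array}{llll}
\text{given }x: & k=t(qx), & x_k=qx, & y_k=e_{0k}P_{\gamma(k)}q;\\[2pt]
\text{given }y: & k=\ell(yq), & x_k=qP_{\gamma(k)}v_k, & y_k=yq.
\end{array}
$$

Comparing $k$-th coordinates in $q(qx)=qx$, or in $(yq)q=yq$, gives $q(k,k)=1$. So $k\notin S$. The triangular matrix $P_{\gamma(k)}q=qP_{\gamma(k)}$ then has $(k,k)$ entry $1$, so $t(x_k)=\ell(y_k)=k$ in both cases. Hence $\langle y_k,x_k\rangle\ne0$. Both elements are homogeneous, so they have the same degree, namely $\gamma(k)$. Rescale one of them so that $\langle y_k,x_k\rangle=1$. Finally, $qx_i=0$ and $y_iq=0$ give $\langle y_k,x_i\rangle=\langle y_i,x_k\rangle=0$ for $i\in S$. This proves the claim.

Start with the empty system and apply the claim in turn to the spanning elements from Step 2, listed in one sequence. The union is a system whose $x_i$ span $V(C)$ and whose $y_i$ span $R(C)$. Its index set $S$ is all of $C$, because $t(z)\in S$ for every nonzero linear combination $z$ of the $x_i$.

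**Step 4: the automorphism.** Carry out Step 3 for every component. Since $\langle R(C),V(C')\rangle=0$ for $C\ne C'$, we obtain bases $(x_i)_{i\in I}$ of $V$ and $(y_i)_{i\in I}$ of $R$ with $\langle y_i,x_j\rangle=\delta_{ij}$.

The maps $x_i\otimes y_j$ with $i\le j$ lie in $A$, are linearly independent, and multiply like matrix units. They also span $A$. Indeed, $e_{km}=v_k\otimes e_{0m}$ for $k\le m$, and the equalities $t(x_i)=\ell(y_i)=i$ force

$$v_k\in\operatorname{span}\{x_i:i\le k\},\qquad e_{0m}\in\operatorname{span}\{y_j:j\ge m\}.$$

So $\psi(e_{ij})=x_i\otimes y_j$ defines an automorphism $\psi$ of $A$.

Let $a\in A_g$. The coefficient of $x_i\otimes y_j$ in $a$ is $\langle y_ia,x_j\rangle$. Since $y_ia\in R_{\gamma(i)g}$, this coefficient vanishes unless $\gamma(i)g=\gamma(j)$. Thus $A_g\subseteq\psi(A_g^\gamma)$ for every $g$. Both families are direct decompositions of $A$, so equality holds. ∎

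## References

[BBK] Y. Bahturin, M. Brešar and M. Kochetov, *Group gradings on finitary simple Lie algebras*, Internat. J. Algebra Comput. 22 (2012); arXiv:1106.2638.

[DKV] O. M. Di Vincenzo, P. Koshlukov and A. Valenti, *Gradings on the algebra of upper triangular matrices and their graded identities*, J. Algebra 275 (2004), 550–566.

[HS] F. de Mattos Chafik Hindi and W. Schützer, *A classification of group gradings on incidence algebras over commutative rings*, arXiv:2609.21184 (2026).

[Ka] I. Kaplansky, *Projective modules*, Ann. of Math. 68 (1958), 372–377.

[KSY] P. Koshlukov, W. Schützer and F. Y. Yasumura, *Nonassociative gradings on infinite-dimensional triangular algebras*, arXiv:2611.11767 (2026).

[Ma] G. W. Mackey, *On infinite-dimensional linear spaces*, Trans. Amer. Math. Soc. 57 (1945), 155–207.

[Me] Z. Mesyan, *Infinite-dimensional triangularizable algebras*, Forum Math. 31 (2019), 19–33.

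[SY] W. Schützer and F. Y. Yasumura, *Group gradings on triangularizable algebras*, J. Algebra 666 (2025); arXiv:2301.00868.

[VZ] A. Valenti and M. V. Zaicev, *Group gradings on upper triangular matrices*, Arch. Math. 89 (2007), 33–40.

[Y] F. Y. Yasumura, *Group gradings on upper block triangular matrices*, Arch. Math. 110 (2018); arXiv:1901.08869.
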